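\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\M}{\overline{M}}
\newcommand{\Ar}{\mathcal{A}_r}
\newcommand{\Aone}{\mathcal{A}_1}
\newcommand{\Eij}{\mathcal{E}_{ij}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
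\newcommand{\g}{\gamma}

\begin{document}

\title{\Large\bf A short proof of the two-point formula for connected Gromov-Witten invariants of $[\Sym^n(\Ar)]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\begin{abstract}
We give a short proof of the Cheong-Gholampour formula for the two-point connected Gromov-Witten invariants of $[\Sym^n(\Ar)]$ in nonzero degree. A dimension count on the base of the simultaneous resolution reduces each invariant to one number attached to $\Aone$. That number is computed from fixed maps with a single non-contracted component.
\end{abstract}

\section{Overview}
The torus $\bT=(\bC^\times)^2$ acts on the minimal resolution $\Ar$ of $\bC^2/\bZ_{r+1}$, and hence on the stack $[\Sym^n(\Ar)]$. A genus $0$ twisted stable map to this stack determines an $n$-sheeted cover of its domain. The connected invariants count the maps for which this cover is connected. Our aim is a simpler proof of the following result of Cheong and Gholampour \cite[Theorem 0.1]{CG1}.

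\begin{theorem}\label{main0}
In every nonzero degree, the two-point extended connected invariants of $[\Sym^n(\Ar)]$ are explicit bilinear expressions in one-part double Hurwitz numbers. In particular, they have a closed form.
\end{theorem}

The formulas are Theorem \ref{main} and Corollary \ref{closed} below.

The proof in \cite{CG1} localizes on the space of twisted stable maps to $[\Sym^n(\Ar)]$. For $r>1$, the weight of smoothing a node can be a multiple of $t_1+t_2$, so zeros and poles along $t_1+t_2=0$ have to be compared over all fixed loci. For this, \cite{CG1} relies on Proposition 4.1 of Cheong's paper \cite{C} and on its proof; see also the published account \cite{CG2}. Another route would combine Nesterov's wall-crossing \cite{N} with Maulik's calculations for $\Ar\times\bP^1$ in \cite{M}.

We avoid this comparison by deforming the surface first. One dimension count then gives the divisibility by $t_1+t_2$, all the vanishing statements, the dependence on the insertions, and the reduction to $r=1$. What remains is an integral over maps to $[\Sym^n(\bP^1)]$, where $t_1+t_2$ never occurs in a denominator. No chains of non-contracted curves appear, no reduced virtual class is needed, and no result of the papers just cited is used.

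Both techniques have precedents. Deformation to a general point of a root hyperplane goes back to Bryan, Katz and Leung \cite{BKL}. It was applied to ordinary stable maps to ADE surfaces by Bryan and Gholampour \cite{BG} and by Maulik \cite{M}, who credits Bryan, and to Springer resolutions by Braverman, Maulik and Okounkov \cite{BMO}. The use of fibre classes on $\Aone$, and the observation that each non-contracted component costs a factor of $t_1+t_2$, come from \cite[Section 2]{M}. Our last step, the evaluation of the surviving fixed loci, is the one-edge case of the calculation in \cite{CG1}. The contribution of this note is to carry out the deformation directly on twisted stable maps, and to show that it replaces the rest of the fixed-locus analysis.

Section \ref{s:1} describes the family of surfaces and the insertions. Section \ref{s:2} defines the invariants and proves Theorem \ref{main0}.

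\paragraph{Convention} We use equivariant Chow groups with rational coefficients; for $\Ar$ and its powers the Chow ring is the cohomology ring. The weights of $\bT$ on $\bC^2$ are $t_1,t_2$, and we put $\hbar=t_1+t_2$.

\section{Preliminaries}\label{s:1}
\paragraph{$A_r$-resolutions in a family}
Let $x_1,\ldots,x_{r+1}$ be the fixed points of $\Ar$, and let $E_k$ be the exceptional curve through $x_k$ and $x_{k+1}$. For $i\le j$ write $\Eij=E_i+\cdots+E_j$. We recall the classical simultaneous resolution, presented as a quotient.

Give $\bC^{2r+3}$ coordinates $z,p_m,q_m$ $(1\le m\le r+1)$, of $\bT$-weights $\hbar,t_1,t_2$. The group $G=\{\zeta\in(\bC^\times)^{r+1}:\prod\zeta_m=1\}$ acts by $(z,\zeta_mp_m,\zeta_m^{-1}q_m)$. Let $Y=Y_r$ be the GIT quotient for the character $\prod\zeta_m^{m}$. In a semi-invariant monomial, the exponent of $p_m$ minus that of $q_m$ is strictly increasing in $m$. It follows that $Y$ is the union of the affine charts
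$$
U_k=\{q_1\cdots q_{k-1}\,p_{k+1}\cdots p_{r+1}\neq0\}/G,\qquad 1\le k\le r+1 .
$$
It is projective over the spectrum of the ring of invariants, which is generated by
$$
z,\quad s_m=z-p_mq_m,\quad \xi=\prod p_m,\quad \eta=\prod q_m,\qquad\text{with}\quad \xi\eta=\prod(z-s_m).
$$
Put $B=\bC^{r+1}$, with $\bT$ acting by the single weight $\hbar$. Setting the $r$ invertible coordinates equal to $1$ identifies $U_k$ with $\bC^2\times B$, with coordinates $(p_k,q_k,s)$. Thus $s:Y\to B$ is a smooth equivariant family of surfaces. Over $0$ the $U_k$ are the usual toric charts of $\Ar$, and $E_k$ is the curve $p_k=q_{k+1}=0$, with homogeneous coordinates $[q_k:p_{k+1}]$.

Let $\cL_m$ be the equivariant line bundle on $Y$ of which $p_m$ is a section. Its degree on $E_k$ is $\delta_{m,k+1}-\delta_{m,k}$. Hence every class in $A^1_\bT(\Ar)$ extends to $Y$ as a rational combination of $t_1$, $t_2$ and the $c_1(\cL_m)$. A curve class on $\Ar$ is determined by the degrees of the $\cL_m$, and we use these degrees to define curve classes in all fibres.

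For $r=1$, the space $Y_1$ is the product of the $z$-line with the total space of $\cO(-1)^{\oplus2}$ over $\bP^1$. Its irreducible compact curves are the zero sections, on which $z=s_1=s_2$. Write $h=c_1(\cO(1))=c_1(\cL_2)$.

For general $r$ and $i\le j$, let $D_{ij}\subset B$ be the hyperplane $s_i=s_{j+1}$, and let $B_{ij}\subset B$ be the complement of all the other such hyperplanes. Write $B=\bC^2\times\bC^{r-1}$, where the first factor has coordinates $s_i,s_{j+1}$.

\begin{lemma}\label{family}
\begin{enumerate}
\item[(a)] Every compact curve in $Y$ lies over $\bigcup D_{ij}$ and in the subscheme $\xi=\eta=0$, which is projective over $B$.
\item[(b)] Over $B_{ij}$, the families $Y$ and $Y_1\times\bC^{r-1}$ have isomorphic open subfamilies containing all their compact curves. On these, an extended divisor class $\g$ restricts non-equivariantly to $(\Eij\cdot\g)\,h$. In particular, every irreducible compact curve over $B_{ij}$ has class $\Eij$.
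\end{enumerate}
\end{lemma}
\begin{proof}
An irreducible compact curve $\Gamma$ lies in no affine chart, and the invariant functions are constant on it. Since $\{\xi\ne0\}\subset U_1$ and $\{\eta\ne0\}\subset U_{r+1}$, we have $\xi=\eta=0$ on $\Gamma$. These equations cut out a subscheme of the affine quotient that is finite over $B$. Moreover, $p_mq_m=z-s_m$ vanishes on $\Gamma$ for at least two values of $m$, since otherwise $\Gamma$ would lie in some $U_k$. This proves (a).

Over $B_{ij}$ those values must be exactly $i$ and $j+1$. So $\Gamma$ lies in the open set $W$ where $p_mq_m\neq0$ for all $m\ne i,j+1$. On $W$, semistability says that $(q_i,p_{j+1})\ne(0,0)$. Setting $p_m=1$ for $m\neq i,j+1$ leaves the group $\zeta_i\zeta_{j+1}=1$. Therefore $(z,p_i,q_i,p_{j+1},q_{j+1})$ and the remaining $s_m$ identify $W$ with the open subset of $Y_1\times\bC^{r-1}$ where $z\ne s_m$ for $m\neq i,j+1$. This subset contains all the zero sections over $B_{ij}$. Finally, on $W$ we have $\cL_{j+1}=\cL_i^{-1}=\cO(1)$, and the other $\cL_m$ are trivial. So $c_1(\cL_m)=(\Eij\cdot c_1(\cL_m))\,h$ for all $m$.
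\end{proof}

\paragraph{Weighted partitions}
For a partition $\mu$ of $n$ with $\ell(\mu)$ parts, let $\Aut(\mu)$ be the group permuting equal parts. The sector of $[\Sym^n(\Ar)]$ indexed by $\mu$ has cohomology $A^*_\bT(\Ar^{\ell(\mu)})^{\Aut(\mu)}$. Label the parts by classes $\vec\g=(\g_1,\ldots,\g_{\ell(\mu)})$ on $\Ar$, and let $\Aut(\mu(\vec\g))$ be the subgroup preserving the labels. As in \cite{C,CG1}, set
$$
\mu(\vec\g)=\frac1{|\Aut(\mu(\vec\g))|}\sum_{\sigma\in\Aut(\mu)}\sigma^*(\g_1\otimes\cdots\otimes\g_{\ell(\mu)}).
$$
These classes span the orbifold cohomology over $\bQ[t_1,t_2]$ as the labels run through $1,E_1,\ldots,E_r$. So it suffices to treat labels that are $1$ or divisor classes.

\section{Connected Gromov-Witten theory}\label{s:2}
\subsection{Definitions}
\paragraph{Twisted stable maps}
Fix partitions $\mu_1,\mu_2$ of $n$ and an integer $a\geq0$. Define $\ell$ and $g$ by
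$$
\ell=\ell(\mu_1)+\ell(\mu_2),\qquad a=2g-2+\ell .
$$
We follow the conventions of \cite{AGV}. For a smooth variety $X$, a twisted stable map to $[\Sym^n(X)]$ is a degree $n$ \'etale cover of a twisted curve, together with a map from the cover to $X$. On coarse curves this gives an admissible cover $\pi:\tC\to C$ and a map $\tf:\tC\to X$. Stability requires a non-contracted component of $\tC$ above each component of $C$ with fewer than three special points.

Let $M(X,\beta)$ be the stack of such maps satisfying the following conditions. The curve $C$ has genus $0$, with markings $P_1,P_2$ of monodromy $\mu_1,\mu_2$, and $a$ ordered \emph{simple} markings whose monodromy is a transposition. The cover $\tC$ is connected, hence of genus $g$, and $\tf_*[\tC]=\beta$. Finally, the points above $P_k$ are indexed by the parts $\mu_{km}$ of $\mu_k$; this gives evaluation maps $\ev_{km}$ to $X$.

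The obstruction theory is $R\Gamma(\tC,\tf^*T_X)$, relative to the smooth stack of twisted curves, which has dimension $a-1$. For $X=\Ar$ the virtual dimension is $(a-1)+2(1-g)=\ell-1$. Maps to the fibres of $Y\to B$ form a stack $M(Y/B,\beta)$ over $B$ in the same way. Its obstruction theory uses $T_{Y/B}$, and its virtual dimension is $\ell-1+\dim B=\ell+r$.

\paragraph{2-point invariants}
For $\beta\neq0$ and labels $\g_{km}$, put
$$
I_\beta=\int_{[M(\Ar,\beta)]^{\vir}}\prod_{k,m}\ev_{km}^*\g_{km}\ \in\ \bQ[t_1,t_2].
$$
The extended connected invariant of \cite{CG1} is $1/a!$ times the integral of $\mu_1(\vec\g_1)$ and $\mu_2(\vec\g_2)$ over the space in which the points above $P_1,P_2$ are not indexed. Our space is an $\Aut(\mu_1)\times\Aut(\mu_2)$-torsor over that one, so
\begin{equation}\label{inv}
\langle\mu_1(\vec\g_1),\mu_2(\vec\g_2)\rangle^{\conn}_{(a,\beta)}
=\frac{I_\beta}{a!\,|\Aut(\mu_1(\vec\g_1))|\,|\Aut(\mu_2(\vec\g_2))|}.
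\end{equation}

\paragraph{Standard facts}
We use the following general results.
\begin{enumerate}
\item[(1)] Twisted stable maps of fixed numerical type to a proper Deligne-Mumford stack, with coarse space projective over a base, form a proper stack over that base \cite[Theorem 1.4.1]{AV}.
\item[(2)] Virtual classes commute with flat base change and with Gysin pullback along a regular embedding of the base \cite[Proposition 7.2]{BF}.
\item[(3)] If a $\bT$-variety $Z$ has pure dimension $r$, then $A_m^\bT(Z)=0$ for $m>r$, and $A_r^\bT(Z)=A_r(Z)$ has the irreducible components of $Z$ as a basis \cite{EG}.
\item[(4)] The integral of an equivariant class $\alpha$ against the virtual class is $\sum_F\int_{[F]^{\vir}}\alpha|_F/e(N_F^{\vir})$, summed over the fixed components \cite{GP}.
\item[(5)] The Hodge bundle $\bE$ of a family of nodal curves satisfies $c(\bE)c(\bE^\vee)=1$ \cite{Mu}.
\end{enumerate}

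\subsection{Closed formulas for 2-point invariants}
\paragraph{Double Hurwitz numbers}
Let $H^{g'}_{\mu,(n)}$ be the automorphism-weighted number of genus $g'$ covers of $\bP^1$ with profiles $\mu$ and $(n)$ over two given points, and simple branching over $b=2g'-1+\ell(\mu)$ other given points. Preimages are not labelled. The number is $0$ unless $g'$ is a nonnegative integer.

\begin{prop}[{\cite[Theorem 3.1]{GJV}}]\label{GJV}
With $S(t)=\sinh(t/2)/(t/2)$, we have
$$
|\Aut(\mu)|\,H^{g'}_{\mu,(n)}=b!\,n^{b-1}\,[t^{2g'}]\ \frac{\prod_m S(\mu_mt)}{S(t)} .
$$
\end{prop}

Given $a_1+a_2=a$, define $g_k$ by $a_k=2g_k-1+\ell(\mu_k)$, so that $g_1+g_2=g$. Put $[\mu_k(\vec\g_k)]=|\Aut(\mu_k)|/|\Aut(\mu_k(\vec\g_k))|$, and interpret $\Eij\cdot1$ as $0$.

\begin{theorem}\label{main}
Let each $\g_{km}$ be $1$ or a divisor class on $\Ar$, and let $\beta\neq0$. The invariant \eqref{inv} is zero unless $\beta=d\Eij$ for some $d\geq1$ and $i\le j$. In that case it equals
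\begin{equation}\label{formula}
(t_1+t_2)\,\frac{(-1)^g\,d^{a-1}}{n^{a-2}}\,[\mu_1(\vec\g_1)]\,[\mu_2(\vec\g_2)]\ \prod_{k,m}(\Eij\cdot\g_{km})\sum_{a_1+a_2=a}\frac{H^{g_1}_{\mu_1,(n)}\,H^{g_2}_{\mu_2,(n)}}{a_1!\,a_2!}.
\end{equation}
\end{theorem}

If $g$ is not a nonnegative integer, the moduli space is empty and the sum is zero, so we exclude this case. By \eqref{inv}, the theorem is the combination of the next two lemmas.

\paragraph{Reduction to $\Aone$}
\begin{lemma}\label{reduction}
There are rational numbers $c_d$, depending only on $d,a,\mu_1,\mu_2$ and not on $r$, such that
$$
I_{d\Eij}=c_d\,\hbar\prod_{k,m}(\Eij\cdot\g_{km}).
$$
For every other $\beta\ne0$ we have $I_\beta=0$.
\end{lemma}
\begin{proof}
Let $\cM=M(Y/B,\beta)$. Since $\tC$ is connected and $\beta\ne0$, the image of $\tf$ is a compact curve. By Lemma \ref{family}(a) and (1), the map $s:\cM\to B$ is proper and has image in $\Delta=\bigcup D_{ij}$. Extend the labels to $Y$, and let $\epsilon$ be the number of labels equal to $1$. Consider
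$$
\Phi=s_*\Big(\prod_{k,m}\ev_{km}^*\g_{km}\cap[\cM]^{\vir}\Big)\ \in\ A^\bT_{r+\epsilon}(\Delta).
$$
By (2), the Gysin pullback of $\Phi$ to $0\in B$ is $I_\beta$.

Now $\Delta$ has pure dimension $r$. If $\epsilon>0$, then $\Phi=0$ by (3), and so $I_\beta=0$. If $\epsilon=0$, then $\Phi=\sum c_{ij}[D_{ij}]$ with $c_{ij}\in\bQ$. Each hyperplane has normal weight $\hbar$, so
$$
I_\beta=\hbar\sum_{i\le j} c_{ij}.
$$

The coefficient $c_{ij}$ can be read off non-equivariantly over $B_{ij}$. By Lemma \ref{family}(b), $\cM$ is empty there unless $\beta=d\Eij$ for some $d\geq1$. In that case, over $B_{ij}$, the stack $\cM$ and its obstruction theory coincide with those of $M(Y_1/\bC^2,dE_1)\times\bC^{r-1}$, and $\g_{km}$ becomes $(\Eij\cdot\g_{km})h$. Hence $c_{ij}=c_d\prod(\Eij\cdot\g_{km})$, where $c_d$ is the coefficient obtained for $r=1$ with all labels equal to $h$.
\end{proof}

\paragraph{Localization on $\bP^1$}
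\begin{lemma}\label{number}
We have
$$
c_d=\frac{(-1)^g\,d^{a-1}}{n^{a-2}}\,|\Aut(\mu_1)|\,|\Aut(\mu_2)|\sum_{a_1+a_2=a}\binom{a}{a_1}H^{g_1}_{\mu_1,(n)}\,H^{g_2}_{\mu_2,(n)} .
$$
\end{lemma}
\begin{proof}
The surface $\Aone$ is the total space of a line bundle $N$ of degree $-2$ on $E_1=\bP^1$. Put $w=t_2-t_1$. At $x_1$ and $x_2$ the tangent weights of $\bP^1$ are $w_1=w$ and $w_2=-w$, and the weight of $N$ at $x_k$ is $\hbar-w_k$.

Since $\tC$ is connected and $d>0$, we have $H^0(\tC,\tf^*N)=0$. So $M(\Aone,dE_1)=M(\bP^1,d)$, and the two obstruction theories differ by a direct summand, the bundle $V$ with fibre $H^1(\tC,\tf^*N)$. Label every part of $\mu_k$ by the class of the fibre of $N$ over $x_k$, which has degree $1$ on $E_1$. Lemma \ref{reduction} gives
\begin{equation}\label{P1}
c_d\,\hbar=\int_{[M(\bP^1,d)]^{\vir}}e(V)\prod_{k,m}\ev_{km}^*[x_k].
\end{equation}
We apply (4). The torus acts on $\bP^1$ through the character $w$, so the only denominators are powers of $w$. Every contribution thus lies in $\bQ[w^{\pm1},\hbar]$, and we may work modulo $\hbar^2$. Because of the labels, a fixed component contributes only if $\tf$ sends all points above $P_k$ to $x_k$, for $k=1,2$.

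\medskip
\noindent{\em Step 1: there is one non-contracted component.}
The bundle $V$ is pulled back along the equivariant morphism to $\M_g(\bP^1,d)$ that forgets $\pi$ and stabilizes $\tf$. On a fixed component of $\M_g(\bP^1,d)$, each non-contracted component $R$ of the curve is a rigid cover of $\bP^1$, of some degree $b$, totally ramified over $x_1$ and $x_2$. Up to a finite cover, $H^1(R,\tf^*N)$ is a trivial bundle with weights
$$
\hbar+jw/b,\qquad -b<j<b,
$$
one of which is $\hbar$. Since $V$ surjects onto the direct sum of these bundles, $e(V)$ has a factor $\hbar$ for each $R$. So we may assume that $\tC$ has exactly one non-contracted component $R$, of degree $d$.

\medskip
\noindent{\em Step 2: the surviving fixed loci.}
Let $\Sigma=\pi(R)$. If $P_k\in\Sigma$, put $y_k=P_k$ and $C_k=\{P_k\}$. Otherwise, let $C_k$ be the connected component of $\overline{C\smallsetminus\Sigma}$ containing $P_k$, and let $y_k$ be the node where it meets $\Sigma$. Every connected component of $\tC_k=\pi^{-1}(C_k)$ is contracted and contains a point above $P_k$. Hence $\tf(\tC_k)=x_k$, and in particular $y_1\ne y_2$.

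Each component of $\pi^{-1}(\Sigma)$ has points above both $y_1$ and $y_2$, so it is not contracted. Thus $\pi^{-1}(\Sigma)=R$. A finite cover of $\bT$ acts on $\tC$ and on the marked curve $C$, making $\pi$ and $\tf$ equivariant. It acts nontrivially on $R$, hence on $\Sigma$, so $y_1,y_2$ are the only special points of $\Sigma$. Therefore $C=C_1\cup\Sigma\cup C_2$, and $R\to\Sigma$ is the degree $n$ cover totally ramified over $y_1$ and $y_2$. Conversely, every map of this shape is fixed.

These loci are indexed by the distribution of the simple markings, say $a_k$ of them on $C_k$. If $a_k>0$, the cover $\tC_k\to C_k$ has genus $g_k$ and moves in the space $M_k$ of twisted covers with profiles $\mu_k$ (with indexed points) and $(n)$, and $a_k$ simple markings. The map $M_k\to\M_{0,a_k+2}$ has degree $|\Aut(\mu_k)|H^{g_k}_{\mu_k,(n)}$. If $a_k=0$, stability forces $y_k=P_k$, so that $\mu_k=(n)$, and we take $M_k$ to be a point.

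There is a single point of $\tC$ above each $y_k$, so gluing the three pieces involves no choice. An automorphism of the glued map consists of automorphisms of the two ends and one of the $d$ deck transformations of $R\to\bP^1$, each of which descends to $\Sigma$. Hence $M_1\times M_2$ maps onto the fixed locus with degree $d$. The space $H^1(\tC,\tf^*T_{\bP^1})=\bigoplus_k\bE_k^\vee\otimes T_{x_k}\bP^1$, where $\bE_k$ is the Hodge bundle of $\tC_k$, has no fixed part. So the fixed locus is smooth, and its virtual class is its fundamental class.

\medskip
\noindent{\em Step 3: their contributions.}
The normalization sequence splits the integrand into the following factors.
\begin{itemize}
\item The component $R$. The weights of $H^0(R,\tf^*T_{\bP^1})$ are $jw/d$ with $|j|\le d$, and the zero weight cancels against the automorphisms of $(\Sigma,y_1,y_2)$. Together with $H^1(R,\tf^*N)$, this gives
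$$
\frac{\prod_{|j|<d}(\hbar+jw/d)}{\prod_{0<|j|\le d}(jw/d)}\equiv\frac{\hbar}{w_1w_2}\mod\hbar^2 .
$$
The other factors are therefore needed only modulo $\hbar$.

\item The labels above $P_k$. These give $w_k^{\ell(\mu_k)}$.

\item The contracted curve $\tC_k$, if $a_k>0$. Its $H^0$ cancels against the term of the node. By (5), its $H^1$ gives
$$
e(\bE_k^\vee\otimes T_{x_k}\bP^1)\,e(\bE_k^\vee\otimes N_{x_k})\equiv(-w_k^2)^{g_k}\mod\hbar .
$$

\item The node $y_k$, if $a_k>0$. Smoothing the twisted node is the same as smoothing the node of $\tC$ above it, where $\pi$ has ramification index $n$. This gives $(w_k/d-\psi/n)^{-1}$, where $\psi$ is the cotangent class at $y_k$ pulled back from $\M_{0,a_k+2}$. Since $\psi^{a_k-1}$ has integral $1$ on $\M_{0,a_k+2}$,
$$
\int_{M_k}\frac1{w_k/d-\psi/n}=\Big(\frac d{w_k}\Big)^{a_k}n^{1-a_k}\,|\Aut(\mu_k)|\,H^{g_k}_{\mu_k,(n)} .
$$
\end{itemize}
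As $\ell(\mu_k)+2g_k-a_k=1$, the last three factors multiply to
$$
(-1)^{g_k}\,w_k\,d^{a_k}\,n^{1-a_k}\,|\Aut(\mu_k)|\,H^{g_k}_{\mu_k,(n)} .
$$
This expression is also correct when $a_k=0$: it equals $w_k$ if $\mu_k=(n)$, because $H^0_{(n),(n)}=1/n$, and it is zero otherwise. Multiply the expressions for $k=1,2$ by $\hbar/(w_1w_2)$, divide by $d$, and sum over the distributions of the simple markings. Comparison with \eqref{P1} gives the lemma.
\end{proof}

This proves Theorem \ref{main}. Summing over $a$ gives the closed form, which completes the proof of Theorem \ref{main0}.

\begin{cor}\label{closed}
For labels as in Theorem \ref{main},
$$
\sum_{a\geq0}\langle\mu_1(\vec\g_1),\mu_2(\vec\g_2)\rangle^{\conn}_{(a,d\Eij)}\,u^a
=\frac{t_1+t_2}{4d\sin^2(du/2)}\prod_{k=1}^2\left(\frac1{|\Aut(\mu_k(\vec\g_k))|}\prod_m(\Eij\cdot\g_{km})\,\frac{2\sin(d\mu_{km}u/2)}{\mu_{km}}\right).
$$
\end{cor}
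\begin{proof}
The generating series of \eqref{formula} factors into one series for each $k$. By Proposition \ref{GJV},
$$
\sum_{a_k\geq0}(-1)^{g_k}\frac{(du)^{a_k}}{n^{a_k-1}a_k!}\,|\Aut(\mu_k)|\,H^{g_k}_{\mu_k,(n)}
=(du)^{\ell(\mu_k)-1}\,\frac{\prod_mS(\sqrt{-1}\,d\mu_{km}u)}{S(\sqrt{-1}\,du)} .
$$
Now use $S(\sqrt{-1}\,x)=2\sin(x/2)/x$.
\end{proof}

\paragraph{Comparison to the original statement}
Theorem \ref{main} is the formula of \cite[Corollary 2.3]{CG1}. To specialize it to the labels $E_k$, note that $\Eij\cdot E_k$ is $-1-\delta_{i,j}$ for $k\in\{i,j\}$, is $1$ for $k\in\{i-1,j+1\}$, and is $0$ otherwise. For $(i,j)=(1,r)$ we recover \cite[Theorem 2.2]{CG1} exactly.

For a shorter chain, that theorem as printed needs two amendments to agree with its corollary. Its $\delta_{1,r}$ should be $\delta_{i,j}$, and the labels $E_{i-1},E_{j+1}$ do not force vanishing. For example, take $n=1$, $a=0$, $r=2$ and $\beta=E_1$. The divisor equation requires $\langle E_1,E_1\rangle=4\langle E_2,E_2\rangle$. Formula \eqref{formula} gives $4(t_1+t_2)$ and $t_1+t_2$ for the two invariants, whereas the printed statement gives $t_1+t_2$ and $0$.

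\begin{thebibliography}{BMO}
\bibitem[AGV]{AGV} D. Abramovich, T. Graber and A. Vistoli, {\em Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008), 1337--1398.

\bibitem[AV]{AV} D. Abramovich and A. Vistoli, {\em Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem[BF]{BF} K. Behrend and B. Fantechi, {\em The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[BMO]{BMO} A. Braverman, D. Maulik and A. Okounkov, {\em Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011), 421--458.

\bibitem[BG]{BG} J. Bryan and A. Gholampour, {\em Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory 2 (2008), 369--390.

\bibitem[BKL]{BKL} J. Bryan, S. Katz and N. C. Leung, {\em Multiple covers and the integrality conjecture for rational curves in Calabi-Yau threefolds}, J. Algebraic Geom. 10 (2001), 549--568.

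\bibitem[C]{C} W. K. Cheong, {\em Orbifold quantum cohomology of the symmetric product of $\Ar$}, arXiv:0910.0629.

\bibitem[CG1]{CG1} W. K. Cheong and A. Gholampour, {\em Connected Gromov-Witten invariants of $[\Sym^n(\Ar)]$}, arXiv:0909.1536.

\bibitem[CG2]{CG2} W. K. Cheong and A. Gholampour, {\em Orbifold Gromov-Witten theory of the symmetric product of $\Ar$}, Geom. Topol. 16 (2012), 475--526.

\bibitem[EG]{EG} D. Edidin and W. Graham, {\em Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[GJV]{GJV} I. P. Goulden, D. M. Jackson and R. Vakil, {\em Towards the geometry of double Hurwitz numbers}, Adv. Math. 198 (2005), 43--92.

\bibitem[GP]{GP} T. Graber and R. Pandharipande, {\em Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[M]{M} D. Maulik, {\em Gromov-Witten theory of $\mathcal{A}_n$-resolutions}, Geom. Topol. 13 (2009), 1729--1773.

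\bibitem[Mu]{Mu} D. Mumford, {\em Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 271--328.

\bibitem[N]{N} D. Nesterov, {\em Gromov-Witten/Hurwitz wall-crossing}, arXiv:2208.00889.
\end{thebibliography}

\end{document}
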